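# Absorption Spectrum and Singular Continuous Conductivity of the Infinite Fibonacci Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kubo conductivity of the infinite Fibonacci chain is studied by a real-space renormalization of $2\times2$ matrices which can be controlled in all generations. For all parameters except those of the uniform chain, it is proved that the absorption spectrum is the whole set of differences between empty and occupied levels, and that it contains no sharp lines. At strong modulation the conductivity is purely singular continuous.

## 1. INTRODUCTION

In a crystal, conservation of crystal momentum decides which optical transitions occur, and the conductivity $\sigma(\omega)$ is a piecewise smooth function. A quasicrystal has no such conservation law. Its conductivity is a priori only a measure, whose support and type depend on the matrix elements of the current between critical states.

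The standard one-dimensional example is the Fibonacci chain (FC). Its energy spectrum is well understood through the trace map [1–3], but much less is known about $\sigma(\omega)$. Walther and v. Baltz [4] obtained a renormalization scheme for the conductivity of its periodic approximants, using transfer matrices and additional $5\times5$ matrices. Sánchez, Wang and coworkers [5] renormalized the Kubo–Greenwood formula for very long finite chains. Iijima, Murakami and Koga [6] found numerically a spiky, self-similar conductivity, and inferred from the computed matrix elements that transitions between arbitrary states are allowed. Recent work on the Aubry–André chain [7] is numerical and perturbative. The conductivity measure of an infinite system has a rigorous definition [8], but to our knowledge neither its support nor its type has been determined for the FC.

Here we carry the renormalization to the infinite chain, for the full model of Ref. [4]. We determine the support of the conductivity exactly and prove that it has no $\delta$-peaks at $\omega>0$. At strong modulation we show that it is singular continuous.

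Sec. 2 introduces the model and its transfer matrices. In Sec. 3 we set up the renormalization. Running it backwards excludes selection rules, and running it forwards excludes sharp lines; the resulting theorem closes that section. Sec. 4 draws the consequences for $\sigma(\omega)$.

## 2. THE FIBONACCI CHAIN

Let $w_{-1}=S$, $w_0=L$ and $w_{n+1}=w_nw_{n-1}$. The lengths $f_n=|w_n|$ grow like $\phi^n$, where $\phi$ is the golden mean. An infinite FC is a sequence $y=(y_x)_{x\in\mathbb Z}$ all of whose subwords occur in some $w_n$. We use three standard facts [9].

* Every FC is, for each $n$, a concatenation of blocks $w_n$ and $w_{n-1}$.
* Subwords have uniform frequencies, and a subword of length $\ell$ has frequency at least $c/\ell$.
* Deleting the last two letters of $w_n$ leaves a palindrome $z_n$, and $z_{n+1}=w_{n-1}z_n$ for $n\ge2$.

The letter $y_x$ labels the bond $(x,x+1)$, with hopping $t_x=t_L$ or $t_S$, both positive. The site energy is $\epsilon_\alpha,\epsilon_\beta,\epsilon_\gamma$ between bonds $LL,LS,SL$. We set $\epsilon_\alpha=0$, $p=\epsilon_\beta$, $q=\epsilon_\gamma$. With $(p_x,q_x)=(p,q)$ on $S$-bonds and $(0,0)$ on $L$-bonds,
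$$(H\psi)(x)=t_x\psi(x+1)+t_{x-1}\psi(x-1)+(p_x+q_{x-1})\psi(x).\tag{1}$$
**The uniform chain, $p=q=0$ and $t_L=t_S$, is excluded throughout.** Positive constants $C,c$ depend only on $t_L,t_S,p,q$ and may change from line to line.

Let $\tau$ be the trace per site, i.e. the average of the diagonal matrix elements, and let $P_A$ be the spectral projections of $H$. The spectrum $\Sigma$ does not depend on $y$. It is the support of the density of states $N(A)=\tau(P_A)$, which has no atoms [10]. In particular, $\Sigma$ has no isolated points.

We describe a solution of $Hu=Eu$ by its *data* $(u(x),\zeta(x))$, where $\zeta(x)=t_xu(x+1)+(p_x-E/2)u(x)$. A bond then acts by a unimodular matrix which depends on its own letter only:
$$\frac1t\begin{pmatrix}a&1\\ab-t^2&b\end{pmatrix},\qquad t=t_x,\quad a=\frac E2-p_x,\quad b=\frac E2-q_x .\tag{2}$$
Write $T(w)$ for the transfer matrix of a word, $T_n=T(w_n)$ and $\Delta_n=\operatorname{tr}T_n$. Then $T_{n+1}=T_{n-1}T_n$, and the trace map $\Delta_{n+2}=\Delta_{n+1}\Delta_n-\Delta_{n-1}$ has the invariant [1]
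$$\Lambda=\Delta_{n+1}^2+\Delta_n^2+\Delta_{n-1}^2-\Delta_{n+1}\Delta_n\Delta_{n-1}=2+\operatorname{tr}\big(T_nT_{n-1}T_n^{-1}T_{n-1}^{-1}\big).\tag{3}$$
Inserting (2) gives
$$t_L^2t_S^2\,(\Lambda(E)-4)=(pE+h)(qE+h)+t_L^2(p-q)^2,\qquad h=t_S^2-t_L^2-pq .\tag{4}$$
Thus $\Lambda$ is constant in exactly two cases, and in both $\Lambda>4$:

* the *hopping chain*, $p=q=0$, with $\Lambda=(t_L/t_S+t_S/t_L)^2$;
* the *on-site chain*, $t_L=t_S=t$ and $q=0$, with $\Lambda=4+p^2/t^2$. (Exchanging $p$ and $q$ only translates this operator.)

The traces are uniformly bounded on $\Sigma$. We recall Sütő's argument [2], since we need it for all parameters. Suppose that $|\Delta_n|,|\Delta_{n+1}|>2$ and $|\Delta_n\Delta_{n+1}|>2|\Delta_{n-1}|$. This condition is open in $E$, and the trace map propagates it to all larger $n$. A neighbourhood of $E$ then misses the spectra of all later approximants, so $E\notin\Sigma$ by strong convergence.

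Hence, on $\Sigma$, the inequality $|\Delta_{n+1}|>\max(2,|\Delta_{n-1}|)$ forces $|\Delta_n|,|\Delta_{n+2}|\le2$. Eq. (3) then gives $\Delta_{n+1}^2-4|\Delta_{n+1}|\le\Lambda$. By induction,
$$|\Delta_n(E)|\le C\qquad(E\in\Sigma).\tag{5}$$

## 3. CURRENT CORRELATIONS AND REAL-SPACE RENORMALIZATION

We put $e=\hbar=1$. The current is $J=i[H,X]$, where $(X\psi)(x)=x\psi(x)$. The current–current correlation measure [8] is the finite positive measure on $\Sigma\times\Sigma$ given by
$$m(A\times A')=\tau(P_AJP_{A'}J).$$
Its marginals are bounded by $\|J\|^2N$. With the Fermi function $F$, the Kubo formula assigns to a set $B\subset(0,\infty)$ of frequencies the weight
$$\sigma(B)=\pi\int_{E'-E\in B}\frac{F(E)-F(E')}{E'-E}\,dm(E,E').\tag{6}$$
For the periodic chain with cell $w_n$ we write $m^{(n)}$ and $\sigma^{(n)}$. Up to units, $\sigma^{(n)}$ is the quantity calculated in Ref. [4].

In this section $E,E'\in\Sigma$, a prime marks a quantity taken at $E'$, and $I_\eta(E)=[E-\eta,E+\eta]$ with $0<\eta\le1$.

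### The recursion

Let $u,u'$ be the solutions along $w_n$ with data $v,v'\in\mathbb R^2$ at $x=0$. Define a positive definite quadratic form and a bilinear form by
$$G_n(v)=\frac12\sum_{0\le x<f_n}\big(u(x)^2+u(x+1)^2\big),\qquad \Theta_n(v,v')=\sum_{0\le x<f_n}j_x,$$
where $j_x=t_x\big(u(x)u'(x+1)-u(x+1)u'(x)\big)$. Splitting $w_{n+1}=w_nw_{n-1}$ gives
$$G_{n+1}=G_n+G_{n-1}\circ T_n,\qquad \Theta_{n+1}=\Theta_n+\Theta_{n-1}\circ(T_n,T_n').\tag{7}$$

One step of (7) causes only bounded distortion. More precisely, there is a $\theta<1$ such that
$$cG_n\le G_{n+1}\le CG_n,\qquad cG_n\le G_n\circ T_n\le CG_n,\tag{8}$$
$$c\,\theta^{-n}|v|^2\le G_n(v)\le C^n|v|^2\qquad(n\ge1).\tag{9}$$
The proof adapts the Cayley–Hamilton arguments of Refs. [2,11].

Let $k\ge1$, and let $M$ be a product of boundedly many $T_j^{\pm1}$ with $|j-k|$ bounded. By the Cayley–Hamilton theorem, $M$ is a linear combination of $1$, $T_{k+1}$, $T_{k+2}$ and $T_{k+3}=T_{k+1}T_{k+2}$. The coefficients are polynomials in the traces, hence bounded by (5). The word $w_k$ occurs in $w_{k+4}$ at the positions $0,f_{k+1},f_{k+2},f_{k+3}$. Therefore $G_k\circ M\le CG_{k+4}$.

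Now $w_{k+5}$ consists of 13 blocks $w_k,w_{k-1}$, and $G_{k-1}\le G_k$. It follows that $G_{k+5}\circ M\le CG_{k+4}$. Taking $M=1$ and $M=T_{k+4}^{\pm1}$, and using $G_n\le G_{n+1}$, we get (8) for $n\ge5$. The remaining $n\ge-1$ follow from compactness of $\Sigma$.

The upper bound in (9) follows from (8). For the lower bound, use $w_{k+5}=w_{k+3}w_{k+3}w_kw_{k+1}$ and $v=\Delta_{k+3}T_{k+3}v-T_{k+3}^2v$. These give
$$G_{k+5}(v)\ge G_k(v)+G_k(T_{k+3}v)+G_k(T_{k+3}^2v)\ge(1+c)\,G_k(v).$$

By (9) and unimodularity, the transfer matrix of any subword of $w_n$ has norm at most $C^n$. We measure bilinear forms in the norms
$$\|R\|_n=\sup_{v,v'\neq0}\frac{|R(v,v')|}{\sqrt{G_n(v)\,G_n'(v')}} .$$

### Backward renormalization

We first show that a small weight of $m$ near $(E,E')$ forces $j_x$ to be almost a total difference, first on large blocks and then on single bonds. This is in the spirit of Livšic's theory of coboundaries [12].

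Let $W$ be the diameter of $\Sigma$, and let $d=\lceil\eta^{-3}\rceil$. Put
$$g(\lambda)=\big(1-(\lambda-E)^2/W^2\big)^d,\qquad Z=g(H)\,[H,X]\,g'(H).$$
We have $0\le g\le1$ on $\Sigma$, and $g\le e^{-c/\eta}$ on $\Sigma\setminus I_\eta(E)$. Hence
$$\mu:=\tau(Z^*Z)\le m\big(I_\eta(E)\times I_\eta(E')\big)+Ce^{-c/\eta}.\tag{10}$$
The number $\mu$ is the average of $\|Z\delta_x\|^2$. This quantity depends only on the letters within distance $4d+3$ of $x$, and each such pattern has frequency at least $c/d$. Thus *every* matrix element of $Z$ is bounded by $\sqrt{Cd\mu}$.

Since $g(E)=g'(E')=1$, we may write
$$[H,X]-Z=(1-g)[H,X]+g[H,X](1-g')=(H-E)Y+\tilde Y(H-E'),$$
where $Y$ and $\tilde Y$ are band matrices, polynomial in $H$ and $[H,X]$. Apply this identity to $u'$, multiply by $u$, and sum by parts. The $\tilde Y$ term drops out, and
$$\sum_{x_0\le x<x_1}j_x=B_{x_1}-B_{x_0}+\sum_{x_0\le x<x_1}u(x)(Zu')(x),\tag{11}$$
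$$B_x=t_{x-1}\big[u(x-1)(Yu')(x)-u(x)(Yu')(x-1)-u(x)u'(x-1)\big].$$
Here $B_x$ is bilinear in the data at $x$, with coefficients determined by the letters within distance $4d+3$.

Let $n$ be the least integer with $f_{n-3}\ge4d+4$. Take an FC in which $w_{n+2}$ starts at $0$, and put $x_0=f_{n-2}$. The word $w_{n-1}=w_{n-2}w_{n-3}$ starts at $0$, $f_n$ and $f_{n+1}$. So $B_x$ has the same coefficients at $x_0$, $x_0+f_n$ and $x_0+f_{n+1}$. Regard $\beta=B_{x_0}-\Theta_{n-2}$ as a form in the data at $0$, and define
$$R_k=\Theta_k-\big[\beta\circ(T_k,T_k')-\beta\big]\qquad(k\ge-1).\tag{12}$$
For $k=n,n+1$, the form $R_k$ is exactly the last sum in (11), with $x_1=x_0+f_k$. That sum involves only sites of $w_{n+2}$. By (9) and the bound on the entries of $Z$, we get $\|R_k\|_k\le C^n\sqrt\mu$ for these two $k$.

The bracket in (12) obeys the same recursion as $\Theta_k$, so $R_k$ does too. Solving it backwards gives $R_{k-1}=(R_{k+1}-R_k)\circ(T_k^{-1},T_k'^{-1})$. By (8),
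$$\|R_{k-1}\|_{k-1}\le C\big(\|R_k\|_k+\|R_{k+1}\|_{k+1}\big).$$
Iterating down to the single letters, we find
$$\rho:=\|R_0\|_0+\|R_{-1}\|_{-1}\le C^n\sqrt\mu .\tag{13}$$
No bound on $\beta$ was needed.

It remains to bound $\rho$ from below. Write $\beta=\beta_1uu'+\beta_2u\zeta'+\beta_3\zeta u'+\beta_4\zeta\zeta'$. On one bond the end values $u_0,u_1$ are independent variables, and (2) gives $\zeta_0=tu_1-au_0$ and $\zeta_1=bu_1-tu_0$. Comparing the coefficients of $u_0u_1'$, $u_1u_0'$ and $u_0u_0'$ in (12) yields, for both letters,
$$\begin{aligned}\beta_4(a-b')-\beta_2-\beta_3&=1+O(\rho),\\ \beta_4(a'-b)-\beta_2-\beta_3&=-1+O(\rho),\\ \beta_4(t^2-aa')-\beta_1+\beta_2a'+\beta_3a&=O(\rho).\end{aligned}$$

The difference of the first two equations is $\beta_4(E-E')=2+O(\rho)$. So either $\rho\ge c$ or $|\beta_4|\ge1/W$. Their sum gives $\beta_2+\beta_3=O(\rho)$ for $L$, and $\beta_2+\beta_3=\beta_4(q-p)+O(\rho)$ for $S$. Subtracting the third equation for $L$ from that for $S$ now gives $\beta_4\,[p(E+E')/2+h]=O(\rho)$. In either case,
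$$\rho\ge c\,\Gamma(E,E'),\qquad \Gamma(E,E')=|p-q|+\big|p(E+E')/2+h\big| .\tag{14}$$

Since $C^n$ is bounded by a constant times a power of $1/\eta$, Eqs. (10), (13) and (14) show that, for some $\nu>0$,
$$m\big(I_\eta(E)\times I_\eta(E')\big)\ge c\,\Gamma(E,E')^2\,\eta^\nu-Ce^{-c/\eta}.\tag{15}$$

### Forward renormalization

The largest normalized matrix element of the current on blocks of generation $n$ is
$$\kappa_n(E,E')=\max\big(\|\Theta_n\|_n,\|\Theta_{n-1}\|_{n-1}\big).$$
By (7) and the Cauchy–Schwarz inequality, $\kappa_{n+1}\le\kappa_n\le C$.

To relate $\kappa_n$ to $m$, take real unit vectors $\psi,\psi'$ in the spectral subspaces of $I_\eta(E)$ and $I_\eta(E')$. Cut the chain into blocks $w_n,w_{n-1}$. On each block let $u$ be the solution at energy $E$ which agrees with $\psi$ on the first two sites. By variation of constants, as in Ref. [13], the norm of $\psi-u$ on the block is at most $C^n$ times that of $(H-E)\psi$. The same holds for $\psi'$.

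We have $\|(H-E)\psi\|\le\eta$ and $\|(H-E')\psi'\|\le\eta$. Summing over the blocks with the Cauchy–Schwarz inequality therefore gives $|\langle\psi,J\psi'\rangle|\le\kappa_n+C^n\eta$. Real vectors suffice because $H$ and $[H,X]$ are real. As $m(A\times A')\le\|P_AJP_{A'}\|^2N(A)$, we obtain
$$m\big(A\times I_\eta(E')\big)\le(\kappa_n+C^n\eta)^2\,N(A)\qquad\text{for Borel }A\subset I_\eta(E).\tag{16}$$

We next ask when $\kappa_n$ can fail to decrease. Call a sequence $(E_j,E_j',n_j)$ with $n_j\ge j$ *stalling* if, at the energies $E_j,E_j'\in\Sigma$,
$$\kappa_{n_j}>0,\qquad\kappa_{n_j+j}\ge(1-1/j)\,\kappa_{n_j}.$$
For each $j$, choose bases orthonormal for $G_{n_j}$ and $G'_{n_j}$, and divide all $\Theta$'s by $\kappa_{n_j}$. By (8), along a subsequence the energies converge to some $E,E'$, and for each $k\ge-1$ the matrices and forms of generation $n_j+k$ converge. We mark the limits by hats. They obey (7), and $\hat G_k,\hat G_k'$ are positive definite. Moreover $\hat\kappa_k=1$ for all $k\ge0$.

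Consequently the quadratic forms on $\mathbb R^2\oplus\mathbb R^2$,
$$Q_k(v,v')=\hat G_k(v)+\hat G'_k(v')-2\hat\Theta_k(v,v'),$$
are nonnegative, and of any two consecutive ones at least one has a nonzero kernel. They satisfy
$$Q_{k+1}=Q_k+Q_{k-1}\circ(\hat T_k\oplus\hat T_k').\tag{17}$$
So the kernels decrease, and for large $k$ they equal a fixed subspace $K\ne0$. By (17) again, $K$ is invariant under $\hat T_k\oplus\hat T_k'$ for large $k$. Since $\hat G_k,\hat G_k'$ are definite, $K$ projects injectively into each summand.

Assume $\Lambda(E)\ne4$. By (3), the commutator of $\hat T_k$ and $\hat T_{k+1}$ has trace different from 2. These matrices thus have no common eigenvector, real or complex. Hence $\dim K=2$, and $K$ is the graph of an invertible matrix $U$ with
$$\hat T_k'U=U\hat T_k\qquad(k\text{ large}).\tag{18}$$

In particular $\Lambda(E')=\Lambda(E)$. If $E_j=E_j'$, we use the same basis in both summands. Then $U$ is scalar by Schur's lemma, while $\hat\Theta_k$ is antisymmetric. This gives $Q_k(v,Uv)>0$ for $v\ne0$, a contradiction.

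A fixed pair of energies with $\lim\kappa_n>0$ yields a stalling sequence. We have therefore shown that
$$\kappa_n(E,E')\to0\quad\text{if }\Lambda(E)\neq4\text{ and either }E'=E\text{ or }\Lambda(E')\ne\Lambda(E).\tag{19}$$

For the hopping and on-site chains $\Lambda$ is constant, and a further argument is required. It uses the fact that the current is odd under reflection. In both chains there is an involution $\iota$ with $\det\iota=-1$ and $\iota\, T(y_x)\,\iota=T(y_x)^{-1}$. For the hopping chain it is $\operatorname{diag}(1,-1)$. For the on-site chain it is the map of the data which exchanges $u(0)$ and $u(-1)$; its entries are polynomials in $E$.

Put $r_n=\iota\,T(z_n)$. Since $z_n$ is a palindrome, $r_n^2=1$, and $r_nv$ is the initial datum of the solution reflected about the centre of $z_n$. Reflection preserves the sum defining $G_n$ and reverses the sign of the sum defining $\Theta_n$, apart from boundedly many terms at the two ends. Hence
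$$|G_n(r_nv)-G_n(v)|\le C\big(|v|+|r_nv|\big)^2,$$
$$|\Theta_n(r_nv,r_n'v')+\Theta_n(v,v')|\le C\big(|v|+|r_nv|\big)\big(|v'|+|r_n'v'|\big).$$
By the lower bound in (9), for large $n$ this implies
$$G_n\circ r_n=\big(1+O(\theta^n)\big)G_n,\qquad\big\|\Theta_n\circ(r_n,r_n')+\Theta_n\big\|_n=O(\theta^n).\tag{20}$$

From $z_{n+1}=w_{n-1}z_n$ we get $r_nr_{n+1}=T_{n-1}$, and so
$$(r_nr_{n+1}r_{n+2})^2=T_{n-1}T_n^{-1}T_{n-1}^{-1}T_n .$$
The triple product has determinant $-1$. By (3), its trace $\chi_n$ therefore satisfies $\chi_n^2=\Lambda-4$. As $\chi_n$ is a polynomial in $E$, it is independent of $E$, and $|\chi_n|=\sqrt{\Lambda-4}>0$.

Suppose now that a stalling sequence has $\kappa_{n_j}\ge\theta^{n_j/2}$. By (20) the reflections stay bounded in the chosen bases, so we may assume that they converge too. The errors in (20) tend to zero even after division by $\kappa_{n_j}$. Thus $\hat r_k\oplus(-\hat r_k')$ preserves $Q_k$, and hence preserves $K$ for large $k$. This means $\hat r_k'U=-U\hat r_k$. Multiplying three such relations gives $\hat\chi_k'=-\hat\chi_k$, whereas $\hat\chi_k'=\hat\chi_k\neq0$.

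So no such sequence exists. There is consequently a $j$ such that
$$\kappa_{n+j}\le\max\big((1-1/j)\kappa_n,\ \theta^{n/2}\big)$$
for all $n\ge j$ and all $E,E'\in\Sigma$. For the hopping and on-site chains, iteration gives
$$\kappa_n(E,E')\le Ce^{-cn}\qquad\text{uniformly on }\Sigma\times\Sigma.\tag{21}$$

We can now state the main result.

**Theorem.** *For every non-uniform Fibonacci chain (1):*

*(i) The support of $m$ is all of $\Sigma\times\Sigma$.*

*(ii) Every line $E'-E=\omega$, $\omega\in\mathbb R$, has $m$-measure zero.*

*(iii) For the hopping and on-site chains there are $\nu,\delta>0$ such that, for all $E,E'\in\Sigma$, $\omega\in\mathbb R$ and $0<\eta\le1$,*
$$m\big(I_\eta(E)\times I_\eta(E')\big)\ge c\,\eta^\nu,\qquad m\{(\lambda,\lambda'):|\lambda'-\lambda-\omega|\le\eta\}\le C\eta^\delta .$$

*Proof.* (i) By (15), every point of $\Sigma\times\Sigma$ with $\Gamma>0$ lies in the support. The function $\Gamma$ has zeros only if $p=q\ne0$, and then only on the line $E+E'=-2h/p$. Since $\Sigma$ has no isolated points, the remaining points are dense in $\Sigma\times\Sigma$.

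(ii) Fix $\omega$. By (19) or (21), $\kappa_n(E,E+\omega)\to0$ for all but finitely many $E\in\Sigma\cap(\Sigma-\omega)$. Indeed, a nonconstant polynomial $\Lambda$ equals 4 only finitely often, and it has no period $\omega\neq0$. The exceptional energies carry no weight because $N$ has no atoms.

Let $\varepsilon>0$. For each other $E$, choose first $n$ and then $\eta$ so that $\kappa_n+C^n\eta<\varepsilon$. Cover these energies by countably many disjoint Borel subsets $A$ of the resulting intervals, and add the bounds (16). The line has measure at most $\varepsilon^2$.

(iii) Here $\Gamma$ is a positive constant. The lower bound follows from (15) for small $\eta$, and then for all $\eta\le1$ by monotonicity. For the upper bound, divide the $\lambda$-axis into intervals $A$ of length $\eta$. If the part of the strip above $A$ contains a point $(E,E')$ of $\Sigma\times\Sigma$, it lies in $A\times I_{3\eta}(E')$. By (16) and (21), for $\eta\le1/3$ the strip has measure at most $(Ce^{-cn}+C^n\eta)^2$. Choose $n$ to be a small multiple of $\ln(1/\eta)$, rounded up. ∎

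## 4. RESULTS AND CONCLUSIONS

**Absorption spectrum.** At positive temperature the kernel in (6) is strictly positive. At zero temperature it is positive for $E<E_F<E'$, and the lines $E=E_F$ and $E'=E_F$ carry no weight. Let $\Sigma_-$ and $\Sigma_+$ be the closures of the parts of $\Sigma$ strictly below and above $E_F$. Part (i) of the theorem gives, on $\omega>0$,
$$\operatorname{supp}\sigma=\begin{cases}\Sigma-\Sigma&\text{at positive temperature},\\ \Sigma_+-\Sigma_-&\text{at zero temperature}.\end{cases}\tag{22}$$
This proves for the infinite chain the absence of selection rules inferred in Ref. [6].

At zero temperature the absorption threshold is thus exactly the width of the spectral gap at $E_F$. It is zero if $\Sigma$ accumulates at $E_F$ from both sides. This happens for the hopping chain at $E_F=0$, since its spectrum is symmetric, contains $0$ [14], and has no isolated points. The low-frequency gap found in Ref. [4] for an approximant of this chain therefore closes in the infinite chain, without any dissipation or disorder.

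**Absence of lines.** By part (ii), $\sigma$ has no $\delta$-peak at any $\omega>0$, for any temperature and filling. At positive temperature the Drude weight, which is an integral over the diagonal $E'=E$, vanishes as well. For the hopping and on-site chains, part (iii) shows that the integrated conductivity is Hölder continuous on compact subsets of $\omega>0$.

**Convergence of the approximants.** Fix a square containing the supports of $m$ and all $m^{(n)}$. Let $P$ be a polynomial of degree at most $d\geq1$ in each variable, bounded by 1 on this square. Expanding $P$ in Chebyshev polynomials shows that $\int P\,dm$ is the average of a function $\Phi$ of at most $Cd$ consecutive letters, with $|\Phi|\le Cd^2$.

Let $s_k=f_k\int P\,dm^{(k)}$, the sum of $\Phi$ over one period of the $k$th approximant. Once $f_{k-1}\ge Cd$ we have $s_{k+1}=s_k+s_{k-1}$, because all three cells begin with $w_{k-1}$. The second solution of this recursion decays, so $s_k=f_k\int P\,dm+O(d^3)$. Thus
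$$\Big|\int P\,dm^{(n)}-\int P\,dm\Big|\le Cd^3/f_n .\tag{23}$$

In particular $m^{(n)}\to m$ weakly. For $B=[\omega_1,\omega_2]\subset(0,\infty)$, the discontinuities of the integrand in (6) lie on $m$-null lines. Hence $\sigma^{(n)}(B)\to\sigma(B)$ for every such window and every temperature.

For the hopping and on-site chains at fixed positive temperature we also get a rate. Enclose the integrand between two functions with Lipschitz constant $O(1/\eta)$ which differ only within $\eta$ of the two boundary lines. Approximate these by polynomials, using Jackson's theorem. By (iii) and (23) the error is $O(\eta^\delta+(\eta d)^{-1}+d^3/f_n)$. With $d\approx f_n^{1/4}$ and $\eta=f_n^{-1/8}$ it decays like a power of the cell length.

**Strong modulation.** By (22), $\sigma$ is singular whenever $\Sigma-\Sigma$ has Lebesgue measure zero. The forms $G_n$ give a criterion for this which applies to the full model.

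Let $E\in\Sigma$, $D_n=\sqrt{\det G_n}$ and $\gamma_n=\max(2,|\Delta_n|)$. Since $w_{n+2}=w_nw_{n-1}w_n$, we have $G_{n+2}\ge G_n+G_n\circ T_{n+1}$. For a real unimodular matrix, $\det(1+T^{\mathsf T}T)\ge\max\big(4,(\operatorname{tr}T)^2\big)$. Applying this in a $G_n$-orthonormal basis gives $D_{n+2}\ge\gamma_{n+1}D_n$.

The product $\Pi$ of three consecutive $\gamma$'s is at least 8, and each factor is at most $\Pi/4$. So (3) gives $\Lambda\le3\Pi^2/16+\Pi\le\Pi^2/3$. If $\Lambda_*=\min_\Sigma\Lambda>4$, it follows that
$$D_n\ge c\,(3\Lambda_*)^{n/12}.\tag{24}$$

Restrict $H$ to the $f_{n+1}+1$ sites of a fixed block $w_{n+1}=w_nw_{n-1}$. Unless $E$ is an eigenvalue, the Green function for $x\le x'$ is $\pm u_-(x)u_+(x')/\det(v_-,v_+)$. Here $u_-$ and $u_+$ satisfy the left and right boundary conditions and have data $v_\pm$ at $0$. Taking $x$ in the first sub-block and $x'$ in the second, we see that the norm of the resolvent is at least
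$$\frac{\sqrt{G_n(v_-)\,G_{n-1}(T_nv_+)}}{|\det(v_-,v_+)|}\ \ge\ c\,\frac{\sqrt{G_n(v_-)\,G_n(v_+)}}{|\det(v_-,v_+)|}\ \ge\ cD_n ,$$
by (8) and Hadamard's inequality. So every $E\in\Sigma$ lies within $C(3\Lambda_*)^{-n/12}$ of one of $f_{n+1}+1$ fixed points. The upper box dimension therefore obeys
$$\overline{\dim}_B(\Sigma-\Sigma)\le\frac{24\ln\phi}{\ln(3\Lambda_*)} .\tag{25}$$

Since $\phi^{24}<1.2\cdot10^5$, we arrive at the following conclusion.

*If $\Lambda\ge4\cdot10^4$ on $\Sigma$, then at every temperature and filling the conductivity (6) is purely singular continuous.*

This includes hopping chains with $t_L/t_S\ge200$ or $t_S/t_L\ge200$. The threshold is far from optimal, as $\overline{\dim}_B\Sigma<1/2$ already suffices. For the on-site chain with $V=|p|/t\ge8$, Ref. [15] proves
$$\overline{\dim}_B\Sigma\le\frac{\ln(1+\sqrt2)}{\ln\big[\big(V-4+\sqrt{(V-4)^2-12}\big)/2\big]},$$
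so the conclusion holds for all $V\ge11$. In these regimes there is no function $\sigma(\omega)$ for the infinite chain. The integrated conductivity is a devil's staircase, whose points of increase are exactly the set (22).

**Weak modulation.** For the on-site chain, the thickness of $\Sigma$ tends to infinity as $V\to0$ [16]. Newhouse's gap lemma [17] says that two Cantor sets whose thicknesses have product greater than 1 intersect, unless one lies in a gap of the other. For small $V$ it follows that $\Sigma-\Sigma=[-W,W]$. At positive temperature such a chain absorbs in every frequency interval below its band width, although $\Sigma$ itself has measure zero [2].

In summary, the recursion (7) fixes the support of the conductivity of the infinite FC and shows that it is continuous on $\omega>0$, for all non-uniform parameters. At strong modulation it also fixes the type. Whether an absolutely continuous part appears at weaker modulation is not decided here.
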